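\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{indentfirst}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{Acute sets from prisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f(d)$ be the largest number of points in $\R^d$ that span only acute triangles. This note gives a short proof of Zakharov's inequality $f(d+2)\ge 2f(d)$. The proof needs no estimates and treats all triangles alike.
\end{abstract}

Call a subset of $\R^d$ {\it acute} if every three of its points are the vertices of an acute triangle, and write $f(d)$ for the largest size of such a subset. The study of $f(d)$ goes back to Danzer and Gr\"unbaum \cite{DG}, who found $2d-1$ such points in 1962. Erd\H os and F\"uredi \cite{EF} showed by a random construction that $f(d)$ grows exponentially, and Harangi \cite{H} raised the base of their bound from $1.154$ to $1.2$. The first explicit exponential constructions are due to Zakharov \cite{Z1,Z2}. Soon afterwards Gerencs\'er and Harangi \cite{GH1} perturbed a cube to obtain
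$$
f(d)\ge 2^{d-1}+1.
$$

The subject of this note is the main result of \cite{Z1}.

\begin{theorem}[Zakharov]\label{thm1}
$f(d+2)\ge 2f(d)$ for every $d\ge 1$.
\end{theorem}

Zakharov replaces each point by the ends of its own diameter of a small circle. He bounds the radius in terms of the least scalar product in the set, and then separates two kinds of triples, one settled by an error estimate and the other by a computation on the circle. The proof below needs none of these steps. One new dimension doubles the set to a prism, and the other removes the right angles.

The right angles are removed as in \cite{GH1}, by moving one point at a time upwards and towards the centre. There the inward move creates obtuse angles, and an estimate in the coordinates of the cube shows how high the point must go to repair them. Here the point is raised {\it first}, so that no angle needs repair, and an average takes the place of the coordinates. The argument then works for any finite set without obtuse angles. Unlike Zakharov's proof, it chooses the moves successively rather than by one formula. It is still effective, since the length of each move can be found by repeated halving.

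In the other direction, Danzer and Gr\"unbaum \cite{DG} showed by comparing volumes that $f(d)\le 2^d$; see \cite{GH3} for a recent improvement. Together with \cite{GH1}, this gives the only other proof of Theorem~\ref{thm1} known to me. Neither result is used below.

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $X\subset\R^d$ be a finite acute set and let $S=X\times\{0,1\}\subset\R^{d+1}$. Then
\begin{equation}\label{1}
\langle x-y,z-y\rangle\ge 0\qquad\text{for all } x,y,z\in S,
\end{equation}
because this holds in both factors and the scalar products add. The inequality is strict when $x=z\ne y$. Averaging over $x$, we see that the centroid $c$ of $S$ satisfies
\begin{equation}\label{2}
\langle c-y,z-y\rangle>0\qquad\text{for all distinct } y,z\in S.
\end{equation}

Place $S$ in a horizontal hyperplane of $\R^{d+2}$. Keeping $c$ fixed, take the points of $S$ one at a time: {\it raise the point vertically, then shift it towards $c$}. By continuity, each move can be made so short that the points stay distinct and all acute angles stay acute.

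Consider any triangle $xyz$ at the moment when the first of its vertices, say $x$, is moved. Raising $x$ to height $t>0$ adds $t^2$ to $\langle y-x,z-x\rangle$, so by \eqref{1} it makes the angle at $x$ acute. It does not change the nonnegative number $\langle x-y,z-y\rangle$. The shift then replaces this number by a weighted mean of itself and the positive number in \eqref{2}. This makes the angle at $y$ acute, and likewise the angle at $z$. Acute angles are never lost, so we end with an acute set of $2|X|$ points in $\R^{d+2}$.
\end{proof}

\textsc{Remark}: The construction applies to every finite $S\subset\R^n$ satisfying \eqref{1}. One may also add a fixed point $p$ at height $h$ above $c$ before the moves begin. For large $h$, all triangles $pyz$ with distinct $y,z\in S$ are acute, by \eqref{2} and the identity $\langle y-p,z-p\rangle=\langle y-c,z-c\rangle+h^2$, and short moves keep them so. Hence $f(n+1)\ge |S|+1$. Taking $S=\{0,1\}^{d-1}$ recovers $f(d)\ge 2^{d-1}+1$, and with it the bound $f(d)\ge 2^{d/2+1}$ for $d\ge4$ stated in \cite{Z1}.

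\medskip
\textsc{Acknowledgements}: Theorem~\ref{thm1} and the idea of doubling every point are Zakharov's. The two directions of motion, the use of ever shorter moves and the extra point $p$ come from Gerencs\'er and Harangi \cite{GH1}, who were inspired by examples of an anonymous Ukrainian enthusiast. This note contributes the order of the moves, the averaging step \eqref{2} and the application to the prism. The history of the problem is told in \cite{GH2}, which I have not been able to consult.

\end{document}
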